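# Sharp Sensitivity Bounds and the Restoration Law for the Complete Hierarchy of Local Noise Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yulmetyev, Mokshin and Hänggi described nonstationary non-Markov time series by local noise parameters $\lambda_n(t)$ and $\Lambda_n(t)$. By fitting seismic records they found that $\lambda_1$ and $\Lambda_1$ are restored exponentially after an event. Here the restoration problem is solved for the infinite hierarchy, without assuming stationarity, Gaussian statistics or a regular spectrum. Let $a_n$ be the partial correlations of the background and $S=\sum_{n\le N}a_n^2$. We prove that the worst-case amplification of a small relative change of the covariance is $(1/\pi)\sqrt S\ln(N/S)+O(1+\sqrt S)$ for the vector $(a_1,\dots,a_N)$. For the summed variation of $\lambda_1,\dots,\lambda_N$ it is $(2/\pi)S\ln(N/S)+O(1+S)$. If the signal-to-noise ratio decays as $e^{-\gamma t}$, the summed deviation of all the parameters decays at the same rate whenever $\sum a_n^2\ln n<\infty$. No weight of smaller order can replace the logarithm. The weight $\ln^p n$, $0<p<1$, gives the optimal rate $p\gamma$, and with no weight the restoration can be arbitrarily slow.

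## I. Introduction

Records of complex systems usually combine memory with statistical properties that change in time. Memory is described by the projection technique of Zwanzig and Mori [1,2], which has discrete [3] and nonstationary [4] versions. Yulmetyev, Mokshin and Hänggi [5] proposed to follow the change in time by computing the noise parameters of the discrete hierarchy in a moving window.

For weak earthquakes and explosions they observed an exponential return of $\lambda_1(t)$ and $\Lambda_1(t)$ to their background values. This law was a fit for two members of an infinite family. Each further member is built from the preceding ones, so a small remnant of the signal might be strongly amplified along the hierarchy.

The question concerns the stability of orthogonal polynomials on the unit circle [6], whose relation to discrete recursion methods is known [7]. The map from Schur functions to square summable recurrence coefficients is continuous [8,9], but not uniformly so [10]. Bessonov and Gubkin [10] bounded the change of the $n$th Schur iterate by $Cr^{-n}$ times the change of the Schur function in $L^2$ on the circle of radius $r<1$. Lipschitz bounds for single coefficients are known for the related $SU(2)$ problem [11]. These results use distances different from ours and constants that depend on the Szegő integral. On the real line there are perturbation theories for measures satisfying regularity conditions [12,13].

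In the present work a perturbation is measured by its size relative to the background covariance, that is, by a signal-to-noise ratio. For this distance we find the joint sensitivity of $N$ levels, with the exact leading constant, and the optimal weighted condition for exponential restoration of the infinite hierarchy. To our knowledge both results are new. The logarithms come from the norm of triangular truncation [14,15], which plays a similar part for Cholesky factors [16].

Section II contains the definitions. The upper bound (statement **1**) is derived in Sec. III and shown to be sharp (statement **2**) in Sec. IV. The restoration law and its optimality (statements **3** and **4**) are proved in Sec. V, and Sec. VI concludes. Two calculations are placed in the Appendices. The letter $C$ denotes absolute constants.

## II. Basic definitions for the discrete kinetic hierarchy

### A. MACROSCOPIC DESCRIPTION

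Consider first a real centered stationary series with time step $\tau$. Its spectral measure $\mu$ on the circle $z=e^{i\omega}$ is even, and we assume it has infinite support. The shift $U$ acts in $L^2(\mu)$ as multiplication by $z$, and $i\hat{\mathcal L}=(U-1)/\tau$.

Complete Gram–Schmidt orthogonalization gives the dynamic variables $\mathbf W_n=\tau^{-n}\Phi_n(z)$, where $\Phi_n$ are the monic orthogonal polynomials. The noise parameters are

$$
\lambda_n=\frac{\langle \mathbf W_{n-1},i\hat{\mathcal L}\mathbf W_{n-1}\rangle}{|\mathbf W_{n-1}|^2},\qquad
\Lambda_n=-\frac{\langle \mathbf W_{n-1},i\hat{\mathcal L}\mathbf W_{n}\rangle}{|\mathbf W_{n-1}|^2}.
$$

These are the definitions of Ref. [5] up to the sign of $\Lambda_n$, on which none of our bounds depends.

Put $\Phi_n^*(z)=z^n\Phi_n(1/z)$. The Szegő recursion [6] is

$$
\Phi_n=z\Phi_{n-1}-a_n\Phi_{n-1}^*,\qquad \Phi_n^*=\rho_n^2\Phi_{n-1}^*-a_n\Phi_n,\qquad \rho_n=\sqrt{1-a_n^2}.
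$$

The $a_n$ are the partial correlations, or Verblunsky coefficients. By Verblunsky's theorem, every sequence in $(-1,1)$ arises from some such $\mu$.

With $a_0=-1$, the coefficient of $z^{n-1}$ in $\Phi_{n-1}^*$ is $-a_{n-1}$. Hence $\langle\Phi_{n-1},\Phi^*_{n-1}\rangle=-a_{n-1}|\Phi_{n-1}|^2$, and the recursion gives

$$
\tau\lambda_n=-1-a_{n-1}a_n,\qquad \tau^2\Lambda_n=a_{n-1}a_{n+1}(1-a_n^2). \tag{1}
$$

These formulas express the known Hessenberg form of the shift [6,7].

### B. MESOSCOPIC DESCRIPTION

Now let $\Gamma=(\Gamma_{jk})_{j,k\ge0}$ be any real symmetric matrix with positive definite finite sections. It defines a scalar product $\langle X_j,X_k\rangle=\Gamma_{jk}$ on the span of the symbols $X_0,X_1,\dots$.

Subtract from $X_0$ and from $X_n$ their projections on $\operatorname{span}(X_1,\dots,X_{n-1})$. Call the normalized remainders $f_n$ and $b_n$, and set $a_n=\langle f_n,b_n\rangle$. The vectors $b_1,\dots,b_n,f_{n+1}$ are orthonormal, and

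$$
f_n=a_nb_n+\rho_nf_{n+1}. \tag{2}
$$

In the stationary case $X_n=z^n$, $f_n=\varphi_{n-1}^*$ and $b_n=z\varphi_{n-1}$, where $\varphi_n=\Phi_n/|\Phi_n|$. The two definitions of $a_n$ then agree. In general we define $\lambda_n$ and $\Lambda_n$ by Eq. (1).

This covers two ways of localizing the parameters at a time $t$:

* $\Gamma$ is the sample covariance of a working window of $M$ points padded by zeros, or its ensemble mean. This is the moving-window scheme of Ref. [5], up to the treatment of the window edges.
* $\Gamma_{jk}$ is the exact covariance of $x(t-j\tau)$ and $x(t-k\tau)$ for a nonstationary process. Then $a_n$ is its two-time partial correlation [17].

We compare $\Gamma$ with a second matrix $\Gamma'$ such that

$$
(1+\varepsilon)^{-1}\Gamma\le\Gamma'\le(1+\varepsilon)\Gamma \tag{3}
$$

as quadratic forms. The parameters do not depend on the overall amplitude, so $\Gamma'$ may first be multiplied by any positive number. Primes refer to $\Gamma'$, and $\Delta a_n=a_n'-a_n$, with the same notation for $\lambda_n$ and $\Lambda_n$. For a set of indices $I$ we write $\|y\|_I^2=\sum_{n\in I}y_n^2$ and $S_I=\|a\|_I^2$.

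## III. Variation of the local noise parameters

We work in $\operatorname{span}(X_0,\dots,X_N)$, and Eq. (3) is needed only there. Introduce the linear functionals

$$
u_n(v)=\langle b_n',v\rangle'-\langle b_n',v\rangle .
$$

Write $\langle v_1,v_2\rangle=\langle v_1,Av_2\rangle'$. The operator $A$ is self-adjoint, with spectrum in $[(1+\varepsilon)^{-1},1+\varepsilon]$. On this interval $(1-x)^2/x\le\varepsilon^2/(1+\varepsilon)$. Bessel's inequality therefore gives

$$
\sum_nu_n(v)^2\le\big(|(1-A)v|'\big)^2\le\eta^2|v|^2,\qquad \eta=\frac{\varepsilon}{\sqrt{1+\varepsilon}}. \tag{4}
$$

Let $\kappa_n$ be the ratio of the primed to the unprimed distance from $X_0$ to $\operatorname{span}(X_1,\dots,X_{n-1})$. Let $r_n$ be the same ratio for $X_n$. Both lie between $(1+\varepsilon)^{-1/2}$ and $(1+\varepsilon)^{1/2}$. Since $b_n'$ is orthogonal to this span in the primed product,

$$
\langle b_n',f_n\rangle'=\kappa_na_n',\qquad \langle b_n',b_n\rangle'=r_n .
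$$

Also $\langle b_n',f_{n+1}\rangle=0$, because $b_n'\in\operatorname{span}(X_1,\dots,X_n)$. The primed product of Eq. (2) with $b'_n$ thus yields the exact relation

$$
\kappa_na_n'=r_na_n+\rho_nu_n(f_{n+1}). \tag{5}
$$

In particular,

$$
|\Delta a_n|\le\varepsilon|a_n|+\sqrt{1+\varepsilon}\,|\rho_nu_n(f_{n+1})|\le\sqrt2\,\varepsilon. \tag{6}
$$

A single-level bound of this kind also follows from the generalized Wielandt inequality [18]. For $N$ levels it gives an error of order $\varepsilon\sqrt N$. To improve on this we estimate the levels together.

Take a block $I=\{p,\dots,q\}$. Let $u_n$ be, for the moment, any functionals with $\sum_{n\in I}u_n(v)^2\le B^2|v|^2$. We call $B$ their Bessel bound. Iteration of Eq. (2) gives

$$
\rho_nu_n(f_{n+1})=\sum_{k=n+1}^q P_{nk}\,u_n(b_k)\,a_k+P_{n,q+1}\,u_n(f_{q+1}),\qquad P_{nk}=\rho_n\cdots\rho_{k-1}.
$$

Let $T_I$ be the strictly upper triangular part of the matrix $(u_n(b_k))_{n,k\in I}$. The full matrix has norm at most $B$, so by Appendix A

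$$
\|T_I\|\le B\,\ell(|I|),\qquad \ell(m)=\frac1\pi\ln m+2. \tag{7}
$$

With $y_n=-\sum_{1\le j<n}\ln\rho_j$ we have, for $k>n$,

$$
P_{nk}=e^{-|y_k-y_n|}=\int_{-\infty}^{\infty}e^{i\xi(y_k-y_n)}\frac{d\xi}{\pi(1+\xi^2)} .
$$

Multiplying the entries of $T_I$ by $P_{nk}$ is therefore an average of conjugations by diagonal unitary matrices. It does not increase the norm, and so

$$
\|\rho_nu_n(f_{n+1})\|_I\le\|T_I\|\sqrt{S_I}+\|u_n(f_{q+1})\|_I\le B\big[\ell(|I|)\sqrt{S_I}+1\big]. \tag{8}
$$

We return to the functionals of Eq. (4). Put $S=\sum_{n=1}^Na_n^2$. Divide $1,\dots,N$ into consecutive blocks $I_j$, closing a block as soon as $S_{I_j}\ge1$. There are at most $1+S$ blocks, and each has $S_{I_j}<2$. Equations (6) and (8) give

$$
\|\Delta a\|_{[1,N]}\le\varepsilon\Big[\sqrt S+\Big(\sum_jS_{I_j}\ell(|I_j|)^2\Big)^{1/2}+\sqrt{1+S}\Big].
$$

The function $\ell^2$ is increasing and concave on $[1,\infty)$, and $\sum_jS_{I_j}|I_j|\le2N$. By Jensen's inequality the sum over $j$ is at most $S\,\ell(2N/S)^2$.

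Finally, Eq. (1) and the Cauchy–Schwarz inequality give

$$
\tau\sum_{n=1}^N|\Delta\lambda_n|\le|\Delta a_1|+2\sqrt S\,\|\Delta a\|_{[1,N]}+\|\Delta a\|_{[1,N]}^2 .
$$

We have proved the following statement, in which the logarithmic terms are read as zero for $S=0$.

**1.** *Sensitivity of $N$ levels. For all matrices satisfying Eq. (3) and all $N\ge1$,*

$$
\|\Delta a\|_{[1,N]}\le\varepsilon H,\qquad H=1+\sqrt S\Big(\frac1\pi\ln\frac NS+5\Big), \tag{9}
$$

$$
\tau\sum_{n=1}^N|\Delta\lambda_n|\le\varepsilon\Big(\frac2\pi S\ln\frac NS+11S+3\Big)+\varepsilon^2H^2. \tag{10}
$$

The background enters only through $S$. The bounds contain neither the condition number of $\Gamma$ nor the distance of the $a_n$ from $\pm1$.

## IV. Noise parameters for a background with a narrow spectral gap

The leading constants in Eqs. (9) and (10) are attained by stationary processes. Let

$$
d\mu_s=(1+sg)\,d\mu, \tag{11}
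$$

where $g$ is real and even and $|g|\le1$. Equation (3) holds with $\varepsilon=s/(1-s)$. A dot will denote the derivative at $s=0$. Here $u_n(v)=s\langle b_n',gv\rangle$, so Eq. (5) shows that

$$
\dot a_n=\langle b_n,gf_{n+1}\rangle\quad\text{whenever } a_n=0 .
$$

The sequence $a_k=\beta\cos(\pi k/2)$, $0<\beta<1$, describes a spectrum with a gap $|\cos\omega|<\beta$. We need this pattern only locally. Suppose that $n>m\ge1$ is odd, that $a_k=\beta\cos(\pi k/2)$ for $|k-n|\le m$, and that $g$ is an even trigonometric polynomial of degree at most $m$. Appendix B shows that

$$
\langle b_n,gf_{n+1}\rangle=a_{n+1}Q_\beta[g],\qquad
Q_\beta[g]=\int_{|\cos\omega|>\beta}\frac{g(\omega)\operatorname{sgn}\cos\omega}{\sqrt{\cos^2\omega-\beta^2}}\,\frac{d\omega}{2\pi}. \tag{12}
$$

Let $g_m$ be the Fejér mean of order $m$ of $\operatorname{sgn}\cos\omega$. Then $|g_m|\le1$. This perturbation strengthens the spectrum on one side of the gap and weakens it on the other. Appendix B also gives

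$$
Q_\beta[g_m]\ge Q_0:=\frac2\pi\ln\frac1\beta-3\qquad\text{for } m=\lceil1/\beta\rceil. \tag{13}
$$

Given $N$ and $0<S\le N$, put $\beta=\sqrt{2S/N}$, and suppose first that $\beta\le e^{-5}$, so that $Q_0>0$. Take $a_k=\beta\cos(\pi k/2)$ for all $k\ge1$, and $g=g_m$ as in Eq. (13). Then $\sum_{k=1}^Na_k^2\le S$.

At least $N/2-1/\beta$ odd numbers $n$ satisfy $m<n<N$. For each of them $|\dot a_n|\ge\beta Q_0$, and Eq. (1) gives $\tau|\dot\lambda_n|=\tau|\dot\lambda_{n+1}|=\beta|\dot a_n|$. Consequently

$$
\|\dot a\|_{[1,N]}\ge Q_0\big(\sqrt S-\sqrt\beta\big),\qquad \tau\sum_{n=1}^N|\dot\lambda_n|\ge2Q_0(S-\beta).
$$

Here $Q_0\ge\pi^{-1}\ln(N/S)-4$, and $Q_0\sqrt\beta$ is bounded. If instead $\beta>e^{-5}$, then $N/S$ is bounded and the inequalities below are trivial for large $C$. This proves the next statement.

**2.** *Sharpness. For every $N\ge1$ and $0<S\le N$ there are a stationary process with $\sum_{n=1}^Na_n^2\le S$ and a perturbation (11) such that*

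$$
\|\dot a\|_{[1,N]}\ge\frac{\sqrt S}{\pi}\ln\frac NS-C(1+\sqrt S),\qquad
\tau\sum_{n=1}^N|\dot\lambda_n|\ge\frac{2S}{\pi}\ln\frac NS-C(1+S).
$$

The right sides of Eqs. (9) and (10) increase with $S$ on $(0,N]$. Statements **1** and **2** therefore determine both worst-case amplification factors, uniformly in $N$ and $S$. To this accuracy they are the same for stationary and nonstationary processes.

## V. Exponential restoration of the complete hierarchy

Let $\Gamma$ describe the calm state. Suppose that an event at time $T_0$ adds an uncorrelated signal whose relative power decays exponentially:

$$
\Gamma\le\Gamma(t)\le[1+s(t)]\,\Gamma,\qquad s(t)=s_0e^{-\gamma(t-T_0)}. \tag{14}
$$

The spectral shape of the signal may change with time. Equation (3) holds with $\Gamma'=\Gamma(t)$ and $\varepsilon=s(t)$. By Eqs. (1) and (6),

$$
\tau|\Delta\lambda_n|\le2\sqrt2\,s(t),\qquad \tau^2|\Delta\Lambda_n|\le4\sqrt2\,s(t)\qquad\text{for every } n. \tag{15}
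$$

For $n=1$ this is an exponential envelope of the kind fitted in Ref. [5]. The state of the whole hierarchy is measured by

$$
D=\sum_{n=1}^\infty\big(\tau|\Delta\lambda_n|+\tau^2|\Delta\Lambda_n|\big),
$$

about which Eq. (15) gives no information.

### A. THE RESTORATION LAW

**3.** *If Eq. (3) holds with $0<\varepsilon\le1$, then*

$$
D\le C\varepsilon(1+K),\qquad K=\sum_{n=1}^\infty a_n^2\min\{\ln(n+1),\,1/\varepsilon\}. \tag{16}
$$

*In particular, if $\sum a_n^2\ln^p(n+1)<\infty$ for some $0<p\le1$, then $D=O(e^{-p\gamma t})$ after every event (14). If $\sum a_n^2<\infty$, then $D\to0$.*

We may assume $K<\infty$. We use rapidly growing blocks, as in proofs of theorems of Menshov–Rademacher type. Choose $J\ge0$ with $2^J\le1/\varepsilon<2^{J+1}$, and take $N\ge2^{2^J}$. For $0\le j<J$ put

$$
I_j=\{n:\ 2^{2^j}\le n+1<2^{2^{j+1}}\},
$$

and let $I_J$ contain the remaining indices up to $N$. Write $S_j=S_{I_j}$ and $q_j=\max I_j$. On $I_j$ the minimum in Eq. (16) is at least $2^j\ln2$, so

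$$
\sum_j2^jS_j\le K/\ln2. \tag{17}
$$

For $j<J$, Eq. (7) gives $\|T_{I_j}\|\le3\varepsilon2^j$. For the last block consider the matrix

$$
R_{nk}=\langle b_n',b_k\rangle'.
$$

It is upper triangular, its diagonal entries are $r_n$, and its entries above the diagonal are $u_n(b_k)$. Since $b_k=\sum_nR_{nk}b_n'$, Eq. (3) implies

$$
\|R\|\le\sqrt{1+\varepsilon},\qquad \|R^{-1}\|\le\sqrt{1+\varepsilon}. \tag{18}
$$

Hence $\|T_{I_J}\|\le2\sqrt2\le C\varepsilon2^J$, whatever the length of $I_J$. Equations (6) and (8) now give, for every $j$,

$$
\|\Delta a\|_{I_j}\le C\varepsilon2^j\sqrt{S_j}+\sqrt2\,Y_j,\qquad Y_j=\|u_n(f_{q_j+1})\|_{I_j}.
$$

By Eq. (2), $f_{q_j+1}=c_jf_{N+1}+v_j$, where $0<c_j\le1$ and $|v_j|^2\le\sum_{i>j}S_i$. Apply Eq. (4) once to $f_{N+1}$ and once to each $v_j$:

$$
\sum_jY_j^2\le2\eta^2\Big(1+\sum_iiS_i\Big)\le C\varepsilon^2(1+K).
$$

Put $\nu_n=2^j$ for $n\in I_j$. Using Eq. (17) and $\varepsilon2^j\le1$, we obtain

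$$
\sum_{n=1}^N\nu_na_n^2\le CK,\qquad
\sum_{n=1}^N\frac{(\Delta a_n)^2}{\nu_n}\le C\varepsilon^2(1+K),\qquad
\sum_{n=1}^N(\Delta a_n)^2\le C\varepsilon(1+K). \tag{19}
$$

By Eq. (1), the $n$th term of $D$, for $n\ge2$, is at most

$$
C\sum_{k,l\in\{n-1,n,n+1\}}\big(|a_k|+|\Delta a_k|\big)\,|\Delta a_l| .
$$

The weights $\nu_k$ and $\nu_l$ here differ by a factor of at most four. The Cauchy–Schwarz inequality and Eq. (19) bound the sum over $2\le n<N$ by $C\varepsilon(1+K)$. The term $n=1$ is at most $C\varepsilon$ by Eq. (6). Letting $N\to\infty$ proves Eq. (16).

The remaining assertions follow from $\min\{x,1\}\le x^p$ and from dominated convergence.

The condition with $p=1$ holds for every finite-order autoregressive background. It also holds for fractionally integrated noise with long memory, for which $a_n=d/(n-d)$ with $0<d<1/2$ [19].

### B. OPTIMALITY OF THE LOGARITHMIC CONDITION

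**4.** *Let $w\ge1$ be nondecreasing on $[0,\infty)$, with $w(L)/L\to0$ as $L\to\infty$. Let $\delta(s)>0$ tend to zero as $s\to0$. Then there are a stationary background with $\sum_{n\ge1}a_n^2\,w(\ln n)<\infty$ and a continuous even function $0\le g\le1$ such that, for the perturbation (11),*

$$
\limsup_{s\to0}\frac{D(s)\,w(1/s)}{\delta(s)}=\infty. \tag{20}
$$

With $s=s(t)$ this perturbation is an event of the form (14). Three choices show that statement **3** cannot be improved.

* For any such $w$, take $\delta(s)=s\,w(1/s)$. Then $De^{\gamma t}$ is unbounded, so the weight $\ln n$ cannot be lowered.
* For $w(L)=(1+L)^p$, $0<p<1$, take $\delta(s)=1/\ln(1/s)$. Then the rate $p\gamma$ cannot be increased.
* For $w=1$, $D$ need not be bounded by a multiple of any prescribed function tending to zero, although each parameter obeys Eq. (15).

For the proof we place the pattern of Sec. IV on a sequence of distant blocks. Fix $0<\zeta\le1/3$, to be specified below. For even integers $N_j\ge2N_{j-1}$, $j\ge1$, put

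$$
L_j=\ln(2N_j),\qquad S_j=\frac{2^{-j}}{w(L_j)},\qquad \beta_j=\sqrt{2S_j/N_j},\qquad m_j=\lceil1/\beta_j\rceil .
$$

Let $a_k=\beta_j\cos(\pi k/2)$ on $I_j=\{N_j+1,\dots,2N_j\}$, and $a_k=0$ for all other $k\ge1$. Then $S_{I_j}=S_j$ and $\sum_{n\ge1}a_n^2w(\ln n)\le1$. Define

$$
g=\frac12+\sum_{i\ge1}\zeta^ig_{m_i},\qquad g^{(j)}=\frac12+\sum_{i\le j}\zeta^ig_{m_i},\qquad s_j=\frac{\zeta^{j+1}}{L_j}.
$$

The function $g$ is continuous and even, and $0\le g\le1$. Call an odd number $n$ *interior* to $I_j$ if $n\pm m_j\in I_j$. Choose the $N_j$ successively, each so large that:

(a) $L_j\sqrt{S_j}\ge1$, $m_j\ge m_{j-1}$, and $I_j$ has at least $N_j/4$ interior numbers;

(b) $Q_{\beta_j}[g^{(j)}]\ge\zeta^jL_j/4$;

(c) $\delta(s_j)\le\zeta^{2j+1}2^{-j}/j$.

Condition (a) can be met because $w(L)=o(L)$, and (c) because $s_j\to0$ as $N_j\to\infty$. For (b), Eq. (13) shows that the last term of $g^{(j)}$ contributes at least $\zeta^j(\pi^{-1}\ln N_j-3)$. The constant term contributes zero. The earlier terms contribute amounts bounded independently of $N_j$ (Appendix B).

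Let $0<s\le1$, so that Eq. (3) holds with $\varepsilon=s$. For interior $n$, Eqs. (5) and (12) give

$$
\kappa_na_n'=s\,a_{n+1}Q_{\beta_j}[g^{(j)}]+e_n(f_{n+1}),
$$

where

$$
e_n(v)=s\big\langle b_n,(g-g^{(j)})v\big\rangle+s\big\langle b_n'-b_n,gv\big\rangle .
$$

The first term of $e_n$ has Bessel bound $2s\zeta^{j+1}$. For the second, restrict $R$ to indices up to $2N_j$. Equation (7) gives $\|R-1\|\le CsL_j$, and then Eq. (18) gives $\|R^{-1}-1\|\le CsL_j$. Since $b_n'-b_n=\sum_k(R^{-1}-1)_{kn}b_k$, the second term has Bessel bound $Cs^2L_j$.

Apply Eq. (8) to the functionals $e_n$. Using (a), $\rho_n=1$ for interior $n$, and the Cauchy–Schwarz inequality, we find

$$
\sum_{n\ \rm interior}\beta_j|e_n(f_{n+1})|\le C\big(s\zeta^{j+1}+s^2L_j\big)L_jS_j .
$$

By (a) and (b), the main terms, weighted in the same way, sum in absolute value to at least $s\zeta^jL_jS_j/8$. Next, for interior $n$,

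$$
\tau|\Delta\lambda_n|=|a_{n-1}'a_n'|\ge\beta_j|a_n'|-|\Delta a_{n-1}|\,|\Delta a_n| .
$$

By Eqs. (6) and (8), the subtracted terms sum to at most $\|\Delta a\|_{I_j}^2\le Cs^2L_j^2S_j$. Since $\kappa_n\le\sqrt2$, we arrive at

$$
D(s)\ge sL_jS_j\Big(\frac{\zeta^j}{12}-C_1\zeta^{j+1}-C_1sL_j\Big).
$$

Here $C_1\ge1$ is absolute; in particular it does not depend on $\zeta$ or on the $N_j$. Take $\zeta=1/(48C_1)$ and $s=s_j$. The bracket equals $\zeta^j/24$. Since $1/s_j\ge L_j$, condition (c) gives

$$
D(s_j)\,w(1/s_j)\ge\frac{\zeta^{2j+1}2^{-j}}{24}\ge\frac{j}{24}\,\delta(s_j).
$$

This proves Eq. (20).

## VI. Conclusion

Reference [5] obtained exponential restoration as a fit for two local parameters. We have proved it for the summed deviation of all the noise parameters, for any signal obeying Eq. (14) and any background with $\sum a_n^2\ln n<\infty$. This is the optimal weighted condition. Below it, the whole hierarchy can recover much more slowly than each of its members.

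For a finite hierarchy, the worst-case amplification is logarithmic in the depth at fixed $S$, with the exact constants $1/\pi$ and $2/\pi$. These bounds are deterministic. They apply equally when $\varepsilon$ represents a physical signal, a drift inside the working window, or a sampling error.

Statements **2** and **4** are worst-case results and do not describe every background. No seismic data were analyzed here, and whether a given record satisfies Eq. (14) is an empirical question.

## Appendix A: Norm of the triangular truncation

The estimate used in Eq. (7) is known [14,15]; we include a short derivation. Let $\omega_j=(2j-1)\pi/m$. For integers $|l|<m$,

$$
\operatorname{sgn}l=\frac1{im}\sum_{j=1}^m\cot(\omega_j/2)\,e^{il\omega_j}.
$$

Indeed, both sides vanish at $l=0$, and their increments agree because $\cot(\omega/2)(e^{i\omega}-1)=i(1+e^{i\omega})$.

For an $m\times m$ matrix $Z$, the matrix $\tilde Z_{nk}=\operatorname{sgn}(k-n)Z_{nk}$ is thus a combination of unitary conjugates of $Z$. The sum of the absolute values of the coefficients is

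$$
\frac1m\sum_j|\cot(\omega_j/2)|\le\frac4\pi\sum_{k<m,\ k\ \rm odd}\frac1k\le\frac4\pi+\frac2\pi\ln m .
$$

The strictly upper part of $Z$ equals $(Z-\operatorname{diag}Z+\tilde Z)/2$. Its norm is therefore at most $\ell(m)\|Z\|$.

## Appendix B: Response of the periodic pattern

**Derivation of Eq. (12).** Normalize $\mu$ to have mass one. The Schur function with real parameters $(\alpha_0,\alpha_1,\dots)$ is $G=(\alpha_0+zG_1)/(1+\alpha_0zG_1)$, where $G_1$ has parameters $(\alpha_1,\alpha_2,\dots)$. Its Taylor coefficients through order $m$ depend only on $\alpha_0,\dots,\alpha_m$ [6].

Let $G_+$ have parameters $(a_n,a_{n+1},\dots)$, and put $G_-=z\varphi_{n-1}/\varphi_{n-1}^*$. By the Szegő recursion, $G_-$ has parameters $(0,-a_{n-1},\dots,-a_1,1)$. It has modulus one on the circle. Khrushchev's formula [20] states that, almost everywhere on the circle,

$$
|\varphi_{n-1}|^2\,h=\frac{1-|G_+|^2}{|1-G_-G_+|^2},
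$$

where $h$ is the density of the absolutely continuous part of $\mu$ with respect to $d\omega/2\pi$.

Since $a_n=0$, we have $f_{n+1}=f_n$. The real number $\langle b_n,gf_n\rangle$ depends only on the moments of $\mu$ of order at most $n+m$. We may therefore set $a_k=0$ for $k>n+m$. This makes $\mu$ absolutely continuous and $|G_+|<1$ on the closed disc. Then

$$
b_n\overline{f_n}\,h=G_-|\varphi_{n-1}|^2h=\frac{G_-}{1-G_-G_+}+\overline{\left(\frac{G_+}{1-G_-G_+}\right)},
$$

and so

$$
\langle b_n,gf_n\rangle=\int g\,\operatorname{Re}\frac{G_-+G_+}{1-G_-G_+}\,\frac{d\omega}{2\pi}.
$$

Only Taylor coefficients through order $m$ enter this integral. For $0\le j\le m$ we have $a_{n+j}=-a_{n-j}=a_{n+1}\sin(\pi j/2)$. Both $G_\pm$ may thus be replaced by $(\operatorname{sgn}a_{n+1})F$, where $F$ has the periodic parameters $(0,\beta,0,-\beta,\dots)$.

Two steps of the Schur algorithm turn $F$ into $-F$, so $F=z(\beta-zF)/(1-\beta zF)$. Equivalently, $(1+z^2)F=\beta z(1+F^2)$, whence

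$$
\frac{2F}{1-F^2}=\frac{2\beta z}{\sqrt{(1+z^2)^2-4\beta^2z^2}},
$$

with the root equal to one at $z=0$. This function has only inverse square root singularities on the circle, so it belongs to the Hardy space $H^1$. Its boundary values are imaginary for $|\cos\omega|<\beta$. For $|\cos\omega|>\beta$ they equal $\beta\operatorname{sgn}(\cos\omega)/\sqrt{\cos^2\omega-\beta^2}$. This proves Eq. (12).

**Derivation of Eq. (13).** The Fejér kernel of order $m$ is at most $[(m+1)\sin^2(\omega/2)]^{-1}$. Its mass outside $[-\theta,\theta]$ is therefore at most $4/(\pi m\theta)$. The distance from $\omega$ to $\pm\pi/2$ is at least $|\cos\omega|$. Hence, for $m\ge1/\beta$,

$$
g_m(\omega)\operatorname{sgn}\cos\omega\ge1-\frac{3\beta}{|\cos\omega|}.
$$

It follows that

$$
Q_\beta[g_m]\ge\frac2\pi\int_0^{\arccos\beta}\frac{d\omega}{\cos\omega}-\frac{6\beta}\pi\int_0^{\arccos\beta}\frac{d\omega}{\cos\omega\sqrt{\cos^2\omega-\beta^2}} .
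$$

The first integral is at least $\ln(1/\beta)$. The second equals $\pi/(2\beta)$, by the substitution $x=\tan\omega$. This gives Eq. (13).

Finally, for any fixed $m$ the polynomial $g_m$ vanishes at $\pm\pi/2$, so $|g_m|\le c(m)|\cos\omega|$. Since $Q_\beta[\cos\omega]=1$, we get $|Q_\beta[g_m]|\le c(m)$ for all $\beta$, as used in Sec. V B.

## References

[1] R. Zwanzig, Phys. Rev. **124**, 983 (1961).

[2] H. Mori, Prog. Theor. Phys. **34**, 399 (1965).

[3] R. Yulmetyev, P. Hänggi, and F. Gafarov, Phys. Rev. E **62**, 6178 (2000).

[4] H. Meyer, T. Voigtmann, and T. Schilling, J. Chem. Phys. **147**, 214110 (2017).

[5] R. M. Yulmetyev, A. V. Mokshin, and P. Hänggi, *Universal approach to overcoming nonstationarity, unsteadiness and non-Markovity of stochastic processes in complex systems*, arXiv:cond-mat/0506639.

[6] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Parts 1 and 2 (AMS, Providence, 2005).

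[7] H.-C. Yeh and A. Mitra, arXiv:2506.20611.

[8] J. Sylvester and D. P. Winebrenner, SIAM J. Appl. Math. **59**, 669 (1998).

[9] T. Tao and C. Thiele, *Nonlinear Fourier Analysis*, arXiv:1201.5129.

[10] R. V. Bessonov and P. V. Gubkin, arXiv:2402.02434; see also arXiv:2505.00485.

[11] M. Alexis, L. Lin, G. Mnatsakanyan, C. Thiele, and J. Wang, arXiv:2407.05634.

[12] X. Ding and T. Trogdon, arXiv:2112.12354.

[13] T. Chen and T. Trogdon, arXiv:2302.14842.

[14] J. R. Angelos, C. C. Cowen, and S. K. Narayan, Linear Algebra Appl. **170**, 117 (1992).

[15] R. Mathias, SIAM J. Matrix Anal. Appl. **14**, 1152 (1993).

[16] A. Edelman and W. F. Mascarenhas, Numer. Linear Algebra Appl. **2**, 243 (1995).

[17] S. Dégerine and S. Lambert-Lacroix, J. Multivariate Anal. **87**, 46 (2003).

[18] F. L. Bauer and A. S. Householder, Numer. Math. **2**, 308 (1960); M. Lin and G. Sinnamon, Eurasian Math. J. **3**(1), 72 (2012).

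[19] J. R. M. Hosking, Biometrika **68**, 165 (1981).

[20] S. Khrushchev, J. Approx. Theory **108**, 161 (2001).
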